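# Sharp Stability Threshold of the SU(2) Quantum Skyrmion and Existence of the Nucleon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy of the canonically quantized SU(2) Skyrmion is studied analytically in the chiral limit. In every irreducible representation there is a critical Skyrme parameter $e_c$, given by a scale-invariant variational formula. For every $e<e_c$ the nucleon energy has an absolute minimum among hedgehog profiles, with a strictly positive effective pion mass. For $e>e_c$ the energy is unbounded below. In the fundamental representation $7.25<e_c<7.58$. An existence criterion is also proved for higher spins.

---

At low energies the baryons of quantum chromodynamics can be modelled as topological solitons of the pion field [1], with spin and isospin supplied by collective rotations [2]. In the chiral limit the semiclassical rotational energy destroys the soliton once its profile is allowed to vary [3,4]. Canonical quantization [5] adds a negative term to the mass, and Acus and Norvaišas [6] found numerically that this term restores a soliton with an exponential tail. Acus, Norvaišas and Riska [7] included reducible representations and reported nucleon solutions for $e<7.5$, a limit that falls as the representation grows; see also [8,9]. The solutions in [6,7,9] are numerical, and were not shown to minimize the energy. The rigorous results known to us [10–12] concern the classical Skyrmion. Here we prove that the quantum energy is bounded below only up to a finite coupling, and that a nucleon minimizer exists at every smaller coupling.

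We take the energy of [6,7] as given. Let $F(r)$ be the chiral angle, with $r$ in units of $1/ef_\pi$, and write $s=\sin F$, $c=\cos F$. With all integrals over $0<r<\infty$, put

$$
\begin{gathered}
\mathcal M_2=\int(r^2F'^2+2s^2),\qquad X=\int \frac{s^4}{r^2},\qquad Y=2\int s^2F'^2,\qquad P=\int s^4,\\
A_s=\int r^2s^4,\quad A_c=\int r^2s^2c^2,\quad D_s=\int r^2s^4F'^2,\quad D_c=\int r^2s^2c^2F'^2,\\
\mathcal M_4=X+Y,\quad \mathcal M=\mathcal M_2+\mathcal M_4,\quad A=A_s+A_c,\quad D=D_s+D_c,\quad I=A+D+P .
\end{gathered}\tag{1}
$$

A state of spin and isospin $\ell=\frac12,\frac32,\dots$ has energy $E=M+\Delta M+\ell(\ell+1)/2a$, where

$$
M=\frac{2\pi f_\pi}{e}\mathcal M,\qquad a=\frac{8\pi I}{3e^3f_\pi},\qquad 
\Delta M=-\frac{9e^3f_\pi}{64\pi I^2}\Big[2I+\big(\tfrac k2-1\big)P+2k(A_s+D_c)\Big].\tag{2}
$$

The representation $j$ enters only through $k=\frac25(2j-1)(2j+3)$. For a reducible representation this number is averaged with weights $j(j+1)(2j+1)$ [7]. Thus $E=(2\pi f_\pi/e)\,\mathcal E$, with

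$$
\mathcal E=\mathcal M-\gamma\frac{N}{I^2},\qquad \gamma=\frac{9e^4}{128\pi^2},\tag{3}
$$

$$
N=\lambda I+\big(\tfrac k2-1\big)P+2k(A_s+D_c)=\nu I-Z-2kA_c ,\tag{4}
$$

where

$$
\lambda=2-\tfrac43\ell(\ell+1),\qquad \nu=\lambda+2k,\qquad Z=\big(1+\tfrac32k\big)P+2kD_s .
$$

A *profile* is a locally absolutely continuous $F$ with $F(0)=\pi$, $F(\infty)=0$ and finite $\mathcal M$ and $I$. The classical energy $\mathcal M$ has a minimizer $F_0$ with these boundary values, and $F_0=O(r^{-2})$ at infinity [10–12]. Hence $F_0$ is a profile. We write $\mathcal M_0=\mathcal M(F_0)$.

The first variation of (3) equals that of $\int(WF'^2+V)$, where

$$
\begin{aligned}
W(r,F)&=r^2+2s^2+r^2s^2(m^2-\beta c^2),\\
V(r,F)&=2s^2+s^4/r^2+m^2r^2s^2-\beta r^2s^4+\big(m^2+b-\tfrac12kb\big)s^4,
\end{aligned}\tag{5}
$$

and the constants

$$
b=\gamma/I^2,\qquad \beta=2kb,\qquad m^2=b\,(2N/I-\lambda)\tag{6}
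$$

are held fixed. The integro-differential equation for the chiral angle is therefore

$$
2(WF')'=W_FF'^2+V_F ,\tag{7}
$$

with subscripts on $W$ and $V$ denoting partial derivatives. The effective pion mass of [6,7] is $ef_\pi m$.

Two couplings govern the problem:

$$
\gamma_c=\inf\frac{\mathcal M_4J^2}{\nu J-Z},\qquad\qquad \gamma_b=\inf\frac{(\mathcal M-\mathcal M_0)I^2}{N}.\tag{8}
$$

The first infimum is over profiles and numbers $J\ge D+P$ with $\nu J>Z$. The second is over profiles with $N>0$. An empty infimum is $+\infty$, and $e_c$ is the value of $e$ corresponding to $\gamma_c$. We prove the following statements.

**(i)** For $\gamma>\gamma_c$ the energy is unbounded below. For $\gamma<\gamma_c$ every profile satisfies

$$
\mathcal E\ge\mathcal M_2+(1-\gamma/\gamma_c)\mathcal M_4\ge3\pi\sqrt{1-\gamma/\gamma_c}.\tag{9}
$$

**(ii)** Let $\ell=\frac12$, and let $k=0$ or $k\ge1$, which includes every irreducible representation. Then $\mathcal E$ attains its minimum for all $0<\gamma<\gamma_c$.

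**(iii)** Let $\ell\ge\frac32$, in any representation. For $\gamma_b<\gamma<\gamma_c$ the minimum is attained and lies below $\mathcal M_0$. For $\gamma\le\gamma_b$ the infimum equals $\mathcal M_0$. If $\ell(\ell+1)\ge\frac32(1+k)$, there is no minimizer at any coupling.

**(iv)** In the existence ranges of (ii) and (iii), every minimizing sequence with values in $[0,\pi]$ has a subsequence converging to a minimizer in the norm $[\int r^2(\varphi'^2+\varphi^2)]^{1/2}$. Every minimizer has $m^2>0$, solves (7) weakly, and is smooth wherever $W(r,F(r))>0$. At large $r$,

$$
F=K\Big(\frac mr+\frac1{r^2}\Big)\exp(-mr)\,\big[1+O(\exp(-2mr))\big],\qquad K>0.\tag{10}
$$

**(v)** These minimizers are smooth on all of $(0,\infty)$ if $k=0$, or if

$$
\gamma\le\min\Big\{\frac{18}{1+2k},\ \frac{9k}5\Big\}.\tag{11}
$$

We begin with four inequalities. A profile takes every value in $(0,\pi)$, so $\int |s|^n|F'|\ge\int_0^\pi\sin^nF\,dF$. The Cauchy–Schwarz inequality then gives

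$$
YP\ge\frac{32}9,\qquad XD\ge\frac{16}9,\qquad XD_s\ge\Big(\frac{3\pi}8\Big)^2,\qquad \mathcal M_2\mathcal M_4\ge\Big(\frac{3\pi}2\Big)^2.\tag{12}
$$

The main difficulty is that $\mathcal E$ need not be weakly lower semicontinuous. Part of the moment of inertia can escape to infinity. Also $W$ can be negative, in which case rapid oscillations lower the energy. We record both effects by defect measures, in the manner of Lions [13].

A *generalized profile* consists of a profile $F$, finitely many atoms of weight $\alpha_i\ge0$ at distinct points $r_i>0$, and a number $t\ge0$. Its integrals are obtained from (1) by the replacements

$$
F'^2\to F'^2+\sum_i\alpha_i\,\delta(r-r_i),\qquad A_c\to A_c+t .\tag{13}
$$

These values are limits of the integrals of ordinary profiles. To produce an atom, add to $F$ a tent centred at $r_i$, of half-width $h$ and height $(\alpha_ih/2)^{1/2}$, and let $h\to0$. To produce $t$, add $t^{1/2}R^{-3/2}\varphi(r/R)$, with $\varphi\in C_c^\infty(1,2)$ and $\int r^2\varphi^2=1$, and let $R\to\infty$. Both additions tend to zero uniformly, and the cross terms vanish because $rF'$ and $rF$ are square integrable. Hence $\mathcal E$ has the same infimum $\mathcal E_*$ over ordinary and generalized profiles.

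To prove (i), note that $N\le\nu I-Z$. The choice $J=I$ in (8) gives $N/I^2\le\mathcal M_4/\gamma_c$, and (9) follows with the help of (12).

Now let $\gamma>\gamma_c$, and choose $F$ and $J$ with

$$
\mathcal M_4-\gamma(\nu J-Z)/J^2<0 .\tag{14}
$$

Put $\Delta=J-D-P$ and place at $r_0$ an atom with $\alpha r_0^2s^2(r_0)=\Delta$. If $s(r_0)=0$, first make an arbitrarily small change of $F$ near $r_0$. The atom raises $D+P$ to $J$. It adds $2\Delta/r_0^2$ to $\mathcal M_4$ and $2k\Delta s^2(r_0)$ to $Z$, and both additions vanish as $r_0\to\infty$. So some ordinary profile satisfies (14) with $J=D+P$.

Under $F(r)\to F(r/\rho)$, the quantity $\mathcal M_4$ scales as $\rho^{-1}$, the quantities $A_s,A_c$ as $\rho^3$, and $\mathcal M_2,P,D_s,D_c$ as $\rho$. The energy of the rescaled profile is thus $\rho^{-1}$ times the left side of (14), plus $O(\rho)$. It tends to $-\infty$ as $\rho\to0$, which proves (i).

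Taking $F=F_0$ and $t\to\infty$ shows that $\mathcal E_*\le\mathcal M_0$ always. By (8) the inequality is strict exactly when $\gamma>\gamma_b$. For the nucleon $\lambda=1$, so $N>0$ for every profile and $\gamma_b=0$. If instead $\ell(\ell+1)\ge\frac32(1+k)$, then $\nu\le0$ and $N<0$. Every profile then has $\mathcal E>\mathcal M_0$, and the infimum is not attained. For (ii) and (iii) it remains to treat $\gamma_b<\gamma<\gamma_c$.

Let $F_n$ be a minimizing sequence. Replacing $F_n$ by $\arccos(\cos F_n)$ changes none of the integrals, so we take $0\le F_n\le\pi$. By (9), $\mathcal M(F_n)$ is bounded. By (12), $I(F_n)\ge P(F_n)$ is bounded away from zero. Moreover

$$
\frac{\gamma\nu}{I(F_n)}\ge\frac{\gamma N(F_n)}{I(F_n)^2}\ge\mathcal M_0-\mathcal E(F_n)\longrightarrow\mathcal M_0-\mathcal E_*>0 .
$$

So $I(F_n)$ is bounded. Along a subsequence all the integrals (1) converge, and the limits of $I$ and $N$ are positive.

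The Cauchy–Schwarz inequality gives

$$
F_n(r)^2\le\mathcal M(F_n)/r,\qquad [1+\cos F_n(r)]^2\le r\,Y(F_n)/2 .\tag{15}
$$

Together with the local $H^1$ bounds, this yields a subsequence converging uniformly on $(0,\infty)$ to a profile $F$, with $rF_n'\to rF'$ weakly in $L^2$. The first bound in (15) and the bound on $A$ make the tails of $P$ and $A_s$ uniformly small. These two integrals therefore converge to their values at $F$. By Fatou's lemma, $A_c(F_n)\to A_c(F)+t$ with $t\ge0$.

We may also assume that $(F_n'-F')^2dr$ converges, against continuous functions of compact support in $(0,\infty)$, to a measure $\sigma\ge0$. Since $\sin F_n$ is uniformly small near both ends,

$$
\begin{gathered}
D_s(F_n)\to D_s(F)+\int r^2s^4\,d\sigma,\qquad D_c(F_n)\to D_c(F)+\int r^2s^2c^2\,d\sigma,\\
\lim\mathcal M(F_n)\ge\mathcal M(F)+\int(r^2+2s^2)\,d\sigma .
\end{gathered}\tag{16}
$$

Richter's theorem [14] states that the integrals of $n$ integrable functions against a positive measure are reproduced by a positive combination of at most $n$ point masses. Apply it to the three integrals in (16). The result is a generalized profile with at most three atoms and energy at most $\mathcal E_*$. It therefore minimizes $\mathcal E$ among generalized profiles.

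The key step is to show that this minimizer has no atoms. Evaluate (6) on it, and put $\omega(r)=W(r,F(r))$ and $p=\omega F'$. An extra atom of weight $\alpha$ at $r$ changes the energy by $\alpha\omega(r)+O(\alpha^2)$, and $\partial\mathcal E/\partial t=m^2$. Hence

$$
\omega\ge0,\qquad \alpha_i\,\omega(r_i)=0,\qquad m^2\ge0,\qquad t\,m^2=0 .\tag{17}
$$

Smooth variations of $F$ with compact support give

$$
2p'=W_FF'^2+V_F+\sum_i\alpha_iW_F\,\delta(r-r_i).\tag{18}
$$

Suppose $\alpha_i>0$. By (18), $p$ has one-sided limits at $r_i$ which differ by $\frac12\alpha_iW_F$. The function $\omega$ is locally in $H^1$ and vanishes at $r_i$, so $\omega^2\le C|r-r_i|$ nearby. If either limit of $p$ were nonzero, $F'^2=p^2/\omega^2$ would not be integrable. Both limits thus vanish, and $W_F=0$ at the point $(r_i,F(r_i))$.

At that point $W=0$, which forces $s\ne0$. Therefore

$$
W_r=\frac{2(W-2s^2)}{r_i}=-\frac{4s^2}{r_i}<0 .
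$$

Since $F$ is locally in $H^1$, we have $[F(r)-F(r_i)]^2=o(|r-r_i|)$. Taylor's formula now gives $\omega(r)=W_r\cdot(r-r_i)+o(|r-r_i|)$. This is negative just to the right of $r_i$, contrary to (17).

So there are no atoms, $\sigma=0$, and $F$ solves (7) weakly. Where $\omega>0$, the derivative $F'=p/\omega$ is continuous, and (7) then shows that $F$ is smooth. This applies whenever $s$ is small, because $W\ge r^2(1-\beta s^2)$. The constants $0$ and $\pi$ solve (7), so uniqueness for the initial value problem gives $0<F<\pi$.

Next we show that $m^2>0$, which by (17) gives $t=0$. For $\ell\ge\frac32$ this follows from (6), because $\lambda<0<N$. For the nucleon,

$$
m^2I/b=A+D+(k-1)P+4k(A_s+D_c),\tag{19}
$$

which is positive if $k\ge1$.

The fundamental representation needs a separate argument. Suppose that $k=0$ and $m=0$. We shall prove $r|F'|\ge s$ everywhere. This gives $D\ge P$, which contradicts (19). Equation (7) now reads

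$$
(r^2+2s^2)F''+2rF'+2scF'^2=2sc\,(1+s^2/r^2+bs^2).\tag{20}
$$

The value $\pi/2$ is taken only once. Otherwise, replacing $F$ by $\pi-F$ between two such points gives another minimizer, which must also be smooth. Then $F'=0$ at those points, and $F\equiv\pi/2$ by uniqueness. For the same reason $F'\neq0$ at the crossing. By (20), a critical point before the crossing is a strict maximum, and one after it is a strict minimum. In either case the boundary values would force an extremum of the opposite type on the same side. Hence $F'<0$.

Put $w=-rF'/s>0$ and $v=s^2/r^2$, and let a dot denote $r\,d/dr$. Equation (20) becomes

$$
(1+2v)\,\dot w=(1+c)(\Gamma-1)+(w-1)\big[c(1+4v)(1+w)+2v-1\big],\tag{21}
$$

where

$$
\Gamma=2(1-c)\Big[\frac{1+c}{r^2}-bc\Big].
$$

Since $\dot c=s^2w$, the positive factor $1-c$ decreases. The bracket in $\Gamma$ has dot derivative $(1+c)[(1-c)w-2]/r^2-bs^2w$, which is negative when $w\le1$. On an interval where $w\le1$, therefore, $\Gamma$ decreases strictly while it is positive, and cannot become positive again.

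Suppose $w(r_0)<1$ and $\Gamma(r_0)\le1$. At a first later point with $w=1$ we would have $\Gamma<1$, and (21) would give $\dot w<0$, which is impossible. So $w<1$ for all $r>r_0$. The dot derivative of $\ln\tan(F/2)$ is $-w$, whence $\tan(F/2)\ge\mathrm{const}/r$. This contradicts $A<\infty$.

Suppose instead $w(r_0)<1$ and $\Gamma(r_0)>1$. The same argument, run backwards, gives $w<1$ and $\Gamma>1$ for all $r<r_0$. For small $r$ we have $c\le-\frac34$, and the bracket in (21) is at most $-\frac74-v$. Thus $\dot w\ge\frac12(1-w)$, and $1-w$ grows at least like $r^{-1/2}$ as $r\to0$. This contradicts $w>0$. Hence $w\ge1$, as claimed.

In all cases, then, $m^2>0$ and $t=0$. So $F$ is an ordinary minimizer, and (ii) and (iii) are proved.

For (iv), note that $\mathcal M(F_n)\to\mathcal M(F)$. Each term of $\mathcal M$ is lower semicontinuous, so each converges, and $rF_n'\to rF'$ in $L^2$. The convergence $A(F_n)\to A(F)$ makes the tails of $\int r^2F_n^2$ uniformly small, so $rF_n\to rF$ in $L^2$ as well. Applying the proof to a constant sequence shows that every minimizer has the properties found above.

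At large $r$, Eq. (7) can be written for $u=rF$ as

$$
u''=(m^2+2/r^2+\epsilon)\,u,\qquad \epsilon=O(F^2+F'^2).
$$

Here $\epsilon$ is integrable at infinity. By asymptotic integration [15], one solution grows exponentially and another equals $(m+1/r)\exp(-mr)[1+O(\int_r^\infty|\epsilon|)]$, with the corresponding formula for its derivative. Since $u$ is positive and square integrable, it is a positive multiple of the second. Then $\epsilon=O(\exp(-2mr))$, which gives (10) and completes (iv).

For explicit estimates we use Sutcliffe's kink profile $F=4\arctan\exp(-r)$ [16]. It has $F'=-2\,\mathrm{sech}\,r$ and $s=2\,\mathrm{sech}\,r\tanh r$, and

$$
\begin{gathered}
\mathcal M_2=\frac{\pi^2+8}3,\qquad Y=\frac{64}{15},\qquad X\le\frac{32}{21},\\
P=\frac{32}{35},\qquad D=\frac{8\pi^2}{45},\qquad D_s=\frac{64(6\pi^2-1)}{2835}.
\end{gathered}\tag{22}
$$

The bound on $X$ uses $r^{-2}\le\coth^2r-\frac23$. The moments $S_n=\int r^2\mathrm{sech}^{2n}r$ follow from $S_1=\pi^2/12$ and $2n(2n+1)S_{n+1}=4n^2S_n-2\int\mathrm{sech}^{2n}r$. Optimizing the scale gives $\mathcal M_0\le2\sqrt{\mathcal M_2\mathcal M_4}<11.75$.

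We can now prove (v). For $k=0$ we have $W\ge r^2$. Assume (11), and suppose that $W\le0$ somewhere. Then $m^2\le\beta-\beta s^2-s^{-2}\le\beta-2\sqrt\beta$. Put

$$
x=\sqrt\beta-1>1,\qquad \mu=x^2-1\ge m^2,\qquad \tau=\sqrt{2k\gamma}=(x+1)I .
$$

Stationarity under scaling gives $\mathcal M_2-\mathcal M_4+bN+2m^2A-2\beta A_s=0$. Eliminating $\mathcal M_2$, and using $2bN=(m^2+\lambda b)I$ and $\lambda\le1$, we find

$$
\tfrac12\mathcal E_*=\mathcal M_4+\beta A_s-m^2A-bN\ \ge\ X+Y+\beta A_s+\mu(D+P)-T,\tag{23}
$$

where

$$
T=\tfrac32\tau(x-1)+\frac{\gamma}{2\tau}(x+1).
$$

The inequality of arithmetic and geometric means gives $X/x^2+\beta A_s\ge2(1+1/x)P$. Pair the rest of $X$ with $D$, pair $Y$ with $P$, and apply (12). This yields

$$
\tfrac12\mathcal E_*\ge\tfrac83\Big[\sqrt{2x^2+2+4/x}+x-1/x\Big]-T .\tag{24}
$$

Condition (11) says that $\tau^2+\gamma\le18$ and $(\gamma/\tau)^2\le0.9$. For $\tau^2\le14.4$, the quantity $T$ is at most its value at $(\tau^2,\gamma)=(14.4,\,3.6)$. For $14.4\le\tau^2\le18$ we have $T\le\tau(x-2)+9(x+1)/\tau$, which is convex in $\tau$ and so is largest at an endpoint. Hence

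$$
T\le\max\{6.364(x-1),\ \ 6.167x-5.217\}.\tag{25}
$$

The square root in (24) exceeds $\xi x+\eta+1/x$ for both $(\xi,\eta)=(1.39,-0.18)$ and $(1.32,\,0.25)$. Indeed, using $x^{-2}\le x^{-1}$ and then $x^{-1}\ge1-x/4$, the differences of the squares are at least

$$
0.0679x^2-0.3396x+2.5476\qquad\text{and}\qquad0.2576x^2-1.285x+1.7975,
$$

and both discriminants are negative. Use the first pair with the first entry of (25), and the second pair with the second entry. Either way $\frac12\mathcal E_*>5.88$. This contradicts $\mathcal E_*<\mathcal M_0<11.75$ and proves (v).

It remains to locate the threshold. For $\nu>0$ we have $J^2/(\nu J-Z)\ge4Z/\nu^2$, with equality at $J=2Z/\nu$. The Cauchy–Schwarz inequality and (12) bound $\mathcal M_4Z$ from below, giving

$$
\gamma_c\ge\frac4{\nu^2}\Big[\frac43\sqrt{2+3k}+\frac{3\pi}8\sqrt{2k}\Big]^2 .\tag{26}
$$

For $k\ge1$ the kink has $Z\le\frac{32}{35}+4k$ and $2Z/\nu>3>D+P$. The choice $J=2Z/\nu$ is then admissible, and

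$$
\gamma_c\le\frac4{\nu^2}\cdot\frac{608}{105}\Big(\frac{32}{35}+4k\Big).\tag{27}
$$

So $e_c$ is of order $j^{-1/2}$ for large $j$ at fixed $\ell$. It never increases with $k$, since $\nu J-Z$ increases with $k$ when $J\ge D+P$.

For the nucleon with $k=0$ a sharper lower bound holds. Put $z=J/P-1\ge D/P$. By (12), the quotient defining $\gamma_c$ is at least $\frac{16}9(2z+1)(1+z)^2/z^2$, which is smallest at $z=(1+\sqrt5)/2$. The kink with $J=D+P$ supplies an upper bound. Thus

$$
\frac{16}9\Big(\frac{1+\sqrt5}2\Big)^5\le\gamma_c<23.51,\qquad\text{and hence}\qquad 7.25<e_c<7.58 .\tag{28}
$$

The numerical limit $7.5$ of [7] lies in this interval. The restriction on $e$ has been associated with the condition $m^2>0$ [9]. For nucleon minimizers that condition holds throughout $e<e_c$, and their range is ended by collapse to zero size.

Table I compares these bounds with the published chiral-limit fits. Every listed fit lies below $e_c$, so an absolute minimum with a Yukawa tail exists at each of them. All but the fit for $j=\frac52$ also lie in the range of (v), including all six fits of [6].

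By (iii), the $\Delta$ has no minimizer for $j=\frac12$, and no spin above $\frac32$ has one for $j=1$ or $\frac32$, whatever the coupling. Conversely, (4) shows that $N(F_0)>0$, and so $\gamma_b=0$, whenever $\frac43\ell(\ell+1)\le1+2k(A_s+D_c)/I$ at $F_0$. For large $j$, the highest spin that has a minimizer at some coupling therefore lies between two fixed positive multiples of $j$.

These results concern absolute minima among hedgehog profiles, the class on which (2) is defined. They do not address uniqueness, nonspherical deformations or metastable solutions. We have not decided the endpoint $e=e_c$, the nucleon in reducible representations with $0<k<1$, or smoothness at possible zeros of $W$ outside the range of (v). Whether the numerical $\Delta$ solutions of [7] are absolute minima also remains open.

**TABLE I.** Bounds on the critical Skyrme parameter of the nucleon from (26)–(28), and the range of guaranteed smoothness from (v). The last row is quoted from [6,7,9].

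| Representation | $\frac12$ | $1\oplus\frac12\oplus\frac12$ | $1$ | $\frac32$ | $\frac52$ |
|---|---|---|---|---|---|
| $k$ | 0 | 4/3 | 2 | 24/5 | 64/5 |
| $e_c$ greater than | 7.25 | 5.79 | 5.38 | 4.49 | 3.58 |
| $e_c$ less than | 7.58 | 6.24 | 5.84 | 4.92 | 3.94 |
| Smooth for | $e<e_c$ | $e\le4.28$ | $e\le4.74$ | $e\le3.929$ | $e\le3.12$ |
| Fitted $e$ | 4.37, 4.46, 4.96 | 4.24 | 4.13, 4.15 | 3.86, 3.92 | 3.41 |

---

[1] T. H. R. Skyrme, Proc. Roy. Soc. **A260**, 127 (1961).

[2] G. S. Adkins, C. R. Nappi and E. Witten, Nucl. Phys. **B228**, 552 (1983).

[3] M. Bander and F. Hayot, Phys. Rev. **D30**, 1837 (1984).

[4] E. Braaten and J. P. Ralston, Phys. Rev. **D31**, 598 (1985).

[5] K. Fujii, A. Kobushkin, K. Sato and N. Toyota, Phys. Rev. **D35**, 1896 (1987); A. Acus, E. Norvaišas and D. O. Riska, Nucl. Phys. **A614**, 361 (1997).

[6] A. Acus and E. Norvaišas, arXiv:hep-ph/9701383.

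[7] A. Acus, E. Norvaišas and D. O. Riska, Phys. Rev. **C57**, 2597 (1998).

[8] A. Kostyuk, A. Kobushkin, N. Chepilko and T. Okazaki, Yad. Fiz. **58**, 1488 (1995), cited in [7] for stability constraints in the fundamental representation.

[9] D. Jurčiukonis and E. Norvaišas, arXiv:1306.4484.

[10] L. V. Kapitanskii and O. A. Ladyzhenskaya, Zap. Nauchn. Sem. LOMI **127**, 84 (1983).

[11] J. B. McLeod and W. C. Troy, Proc. Roy. Soc. Edinburgh **A118**, 271 (1991).

[12] M. Creek, R. Donninger, W. Schlag and S. Snelson, arXiv:1603.03662.

[13] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984); Rev. Mat. Iberoamericana **1**, no. 1, 145 (1985).

[14] H. Richter, Bl. Deutsch. Ges. Versicherungsmath. **3**, 147 (1957); see also C. Bayer and J. Teichmann, Proc. Amer. Math. Soc. **134**, 3035 (2006).

[15] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964), Ch. XI, Sec. 9.

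[16] P. M. Sutcliffe, Phys. Lett. **B292**, 104 (1992).
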